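\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Mk}{\mathbb{M}_{\kappa}^d}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dk}{d_{\kappa}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sections of Poisson--Laguerre tessellations]{A short proof of the sectional theorem for Poisson--Laguerre tessellations in spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


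\keywords{Poisson--Laguerre tessellations, sectional distributions, normal fans, spherical geometry, hyperbolic geometry}

\begin{abstract}
Spanos showed that a totally geodesic section of a spherical or hyperbolic Poisson--Laguerre tessellation is again a Poisson--Laguerre tessellation, and computed its weight measure. We give a short proof. It rests on a deterministic fact: cutting a Laguerre diagram has the same effect as projecting its generators. No polar sets, facets or general position arguments are needed. We also give a self-contained proof of the accompanying sharp existence criterion, including normality and boundedness of the cells.
\end{abstract}

\maketitle

\section{Introduction}

In a Laguerre tessellation every nucleus carries a weight, and each point of the space is assigned to the weighted nucleus with the best power at that point. Equal weights give the Voronoi tessellation. One reason to allow weights is that the larger class is stable under taking sections.

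In Euclidean space the theory is well developed. For deterministic diagrams see Aurenhammer \cite{Aur}, and for Poisson generators see Lautensack and Zuyev \cite{Laut,LZ}. Slices of Poisson--Voronoi tessellations were studied as weighted diagrams by Edelsbrunner and Nikitenko \cite{EN}, and Gusakova, Kabluchko and Th\"ale \cite{GKT} identified them as $\beta$-Voronoi tessellations. Gusakova and in Wolde-L\"ubke \cite{GW} proved that Poisson--Laguerre tessellations are closed under affine sections.

Laguerre diagrams on the sphere go back to Sugihara \cite{Sug}. In hyperbolic space, Gusakova and Spanos \cite{GS} found the existence criterion and the sectional distributions of the Poisson model. They represent the cells as radial projections of the facets of a polar intersection set. On the sphere these projections may fail to cover the space. Spanos \cite{Spa} therefore added a second polar set, formed the \emph{generalised polar region}, and obtained the sectional theorem for all non-zero curvatures. His proof recovers each cell as the closure of two projected faces, and then uses general position to match the facets of the polar sets with the facets of their sections.

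The purpose of this note is to show that these steps can be omitted. A cell is the set of points at which one linear form is the largest in a given family. Restricting the forms to a subspace amounts to projecting the generators, whatever the sign of the curvature or of the largest value. The only thing to check is that the cells with empty interior, which are discarded from the diagram, do not matter. This takes a few lines (Proposition~\ref{prop:section}).

\subsection{Main results}

Let $\Mk$ be the $d$-dimensional sphere or hyperbolic space of curvature $\kappa\neq0$, with distance $\dk$. Put $\cos_\kappa r=\cos(\sqrt\kappa\,r)$ for $\kappa>0$ and $\cos_\kappa r=\cosh(\sqrt{-\kappa}\,r)$ for $\kappa<0$. The power of a generator $(v,h)\in\Mk\times(0,\infty)$ at $u\in\Mk$ is
\[
\pow((v,h),u)=h\cos_\kappa \dk(v,u).
\]
Given a countable set of generators, the cell of one of them consists of the points where its power is maximal (if $\kappa>0$) or minimal (if $\kappa<0$). The cells with non-empty interior form the Laguerre diagram; the diagram of the empty set is empty.

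For a non-zero, locally finite Borel measure $\mu$ on $(0,\infty)$, let $\eta_\mu$ be a Poisson process with intensity measure $\Vol_{\Mk}\otimes\mu$, and let $\LL^d_\kappa(\mu)$ be its Laguerre diagram. The relevant integrability condition is
\begin{equation}\tag{$\mathrm{IC}^d_\kappa$}\label{IC}
\begin{cases}
\mu([1,\infty))<\infty, & \kappa>0,\\
\int_{(0,1]}t^{1-d}\,\mu(\dd t)<\infty, & \kappa<0,\ d\geq2,\\
\int_{(0,1]}\log(1/t)\,\mu(\dd t)<\infty, & \kappa<0,\ d=1.
\end{cases}
\end{equation}
Let $\omega_m$ denote the surface area of the unit sphere in $\RR^m$. We prove the two main theorems of \cite{Spa}, whose hyperbolic cases are due to \cite{GS}.

\begin{theorem}\label{thm:existence}
Let $d\geq1$, $\kappa\neq0$, and let $\mu$ be non-zero and locally finite. If \eqref{IC} holds, then almost surely on $\{\eta_\mu\neq\emptyset\}$ the diagram $\LL^d_\kappa(\mu)$ is a face-to-face, normal tessellation with bounded cells. If \eqref{IC} fails, then almost surely it is not a tessellation.
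\end{theorem}

\begin{theorem}\label{thm:section}
Let $1\leq k<d$, $\kappa\neq0$, and let $L\subset\Mk$ be a totally geodesic subspace of dimension $k$. If $\mu$ is non-zero, locally finite and satisfies \eqref{IC}, then
\[
\LL^d_\kappa(\mu)\cap L\stackrel{d}{=}\LL^k_\kappa(\tilde\mu),
\]
where
\begin{equation}\label{eq:mutilde}
\tilde\mu(\dd s)=\frac{\omega_{d-k}}{|\kappa|^{(d-k)/2}}\,s^k
\left[\int_{J_\kappa(s)}|t^2-s^2|^{\frac{d-k}2-1}\,t^{1-d}\,\mu(\dd t)\right]\dd s,
\end{equation}
with $J_\kappa(s)=(s,\infty)$ for $\kappa>0$ and $J_\kappa(s)=(0,s)$ for $\kappa<0$. The measure $\tilde\mu$ is non-zero, locally finite and satisfies $(\mathrm{IC}^k_\kappa)$.
\end{theorem}

The choice $\mu=\lambda\delta_1$ gives the Voronoi case.

\begin{corollary}
The section by $L$ of the Poisson--Voronoi tessellation of intensity $\lambda>0$ is distributed as $\LL^k_\kappa(\tilde\mu)$, where $\tilde\mu$ has density
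$\lambda\,\omega_{d-k}|\kappa|^{-(d-k)/2}s^k|1-s^2|^{(d-k)/2-1}$ on $(0,1)$ if $\kappa>0$, and on $(1,\infty)$ if $\kappa<0$.
\end{corollary}

The proof of Theorem~\ref{thm:section} consists of Proposition~\ref{prop:section}, Lemmas~\ref{lem:N} and~\ref{lem:LF}, and one change of variables in Section~\ref{sec:proof}. It does not depend on Theorem~\ref{thm:existence}. For that theorem, \cite{Spa} refers to \cite{Laut,GS} for most of the deterministic part and to \cite{GS} for the hyperbolic case. We prove it in full. The face structure comes from the single local formula \eqref{eq:local}, and boundedness from a first moment estimate.

Several ingredients are borrowed. The identification of $(v,h)$ with the vector $hv$, the orthogonal projection of these vectors, the use of the triangle inequality in Lemma~\ref{lem:LF}, and the change of variables in Section~\ref{sec:proof} all appear in \cite{Spa}; see also \cite{GS}. For finitely many generators on the sphere, the diagram is the normal fan of their convex hull, and Proposition~\ref{prop:section} is the classical fact that projecting a polytope cuts its normal fan \cite[Chapter~7]{Zie}. For this duality in the Voronoi case see \cite{KT,DeB}. Passing directly from a section to projected generators is also the familiar Euclidean approach \cite{EN,GKT}. Our contribution is the shorter route to the theorems.

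\section{Preliminaries}

\subsection{Tessellations}

Below, $\Mk$ is embedded in $\RR^{d+1}$. A subset is convex if it is the trace of a convex cone; on the sphere this includes hemispheres and the whole space. Its dimension is that of its linear span minus one. A \emph{tessellation} is a locally finite covering by closed convex sets with non-empty, pairwise disjoint interiors. The \emph{faces} of a cell $C$ are $\emptyset$ and the sets $C\cap\{\ell=0\}$, where $\ell$ is a linear form with $\ell\geq0$ on $C$. A tessellation is \emph{face-to-face} if the intersection of finitely many cells is always a face of each of them. It is \emph{normal} if, in addition, each face of dimension $j<d$ lies in the boundary of exactly $d-j+1$ cells.

As in \cite{GS}, the section of a diagram by $L$ consists of the traces $C\cap L$ with non-empty interior in $L$. Keeping all non-empty traces almost surely gives the same result; see Remark~\ref{rem:traces}.

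\subsection{Spaces of constant curvature}

Dilation by $\sqrt{|\kappa|}$ maps $\Mk$ onto the space of curvature $\pm1$. It preserves powers and replaces $\mu$ by $|\kappa|^{-d/2}\mu$. Undoing the dilation on $L$ multiplies the weight measure by $|\kappa|^{k/2}$. This accounts for the power of $|\kappa|$ in \eqref{eq:mutilde}, so from now on we assume $\kappa=\pm1$.

On $\RR^{d+1}$ put $\ip xy=x_1y_1+\dots+x_dy_d+\kappa x_{d+1}y_{d+1}$. Then $\MM=\Mk$ is the set $\{\ip vv=\kappa\}$, restricted to $v_{d+1}>0$ if $\kappa=-1$. We identify the generator $(v,h)$ with the vector $x=hv$. These vectors fill an open cone $\Omega\subset\RR^{d+1}$, and
\[
\ip xu=\kappa\pow(x,u),\qquad u\in\MM.
\]
For either curvature, the best generator at $u$ is therefore the one that maximises $\ip xu$.

We use two standard facts about a Poisson process with $\sigma$-finite intensity measure $\Lambda$ \cite[Chapters~4 and~5]{LP}. Its image under a measurable map is a Poisson process whose intensity is the image of $\Lambda$ (the mapping theorem). The expected number of $m$-tuples of distinct points in a measurable set $B$ is $\Lambda^{\otimes m}(B)$ (the Mecke formula).

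\section{Laguerre tessellations}

Let $X\subset\RR^{d+1}$ be countable. For $u\in\Omega$, let $S(u)$ be the set of $x\in X$ at which $\ip{\cdot}{u}$ attains its maximum over $X$. This set depends only on the ray through $u$. The cells
\[
C(x,X)=\{u\in\MM:x\in S(u)\}=\{u\in\MM:\ip{x-y}u\geq0\text{ for all }y\in X\}
\]
are closed and convex. Those with non-empty interior form the diagram $\LL^d(X)$. We consider a local finiteness condition and a general position condition.
\begin{itemize}
\item[(LF)] For every compact $K\subset\MM$ there is a finite $Y\subset X$ such that $\emptyset\neq S(u)\subset Y$ for all $u\in K$.
\item[(GP)] Every subset of $X$ with at most $d+2$ elements is affinely independent.
\end{itemize}
Assume (LF) and fix $u\in\Omega$. Only finitely many generators compete near $u$. Those outside $S(u)$ lose at $u$, hence also near $u$, and those in $S(u)$ are tied at $u$. Therefore
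\begin{equation}\label{eq:local}
S(u+z)=\operatorname*{arg\,max}_{x\in S(u)}\ip xz\qquad\text{for all sufficiently small }z\in\RR^{d+1}.
\end{equation}

\begin{proposition}\label{prop:normal}
Under \textup{(LF)} and \textup{(GP)}, every non-empty cell has non-empty interior, and $\LL^d(X)$ is a face-to-face, normal tessellation.
\end{proposition}

\begin{proof}
For non-empty $T\subset X$ let $F_T=\bigcap_{x\in T}C(x,X)$, and suppose that $F_T$ contains a point $u$. The set $S(u)\supset T$ lies in an affine hyperplane. By (GP) it has at most $d+1$ elements and is affinely independent. Hence some form $\ip\cdot z$ is maximal on $S(u)$ exactly at the points of $T$, and \eqref{eq:local} gives a point $w\in\MM$ with $S(w)=T$. The vectors $z$ for which $\ip\cdot z$ is constant on $T$ form a linear space of dimension $d+2-|T|$. This space contains $F_T$, and by \eqref{eq:local} its trace on $\MM$ agrees with $F_T$ near $w$. Thus
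\begin{equation}\label{eq:faces}
\dim F_T=d+1-|T|,\qquad F_T\subset C(x,X)\iff x\in T.
\end{equation}
For $|T|=1$ this shows that non-empty cells have interior points, and for $|T|=2$ that their interiors are disjoint. By (LF) they form a locally finite covering. For $x\in T$, the set $F_T$ is the face of $C(x,X)$ given by $\ell=\sum_{y\in T}\ip{x-y}\cdot$. So the tessellation is face-to-face.

Normality follows from \eqref{eq:faces} once we show that every non-empty face $F=C(x,X)\cap\{\ell=0\}$ equals some $F_T$. Choose $u\in F$ with $|S(u)|$ minimal, put $T=S(u)$, and let $\delta>0$ be small. If $w\in F$, the ray through $u+\delta w$ meets $F$. By \eqref{eq:local} and minimality, $\ip\cdot w$ is constant on $T$. Since $x\in T\cap S(w)$, we get $w\in F_T$. Conversely, if $w\in F_T$, then \eqref{eq:local} gives $S(u-\delta w)=T\ni x$. Hence $0\leq\ell(u-\delta w)=-\delta\ell(w)\leq0$, and $w\in F$.
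\end{proof}

\section{Projection of the generators}

Write $L=\MM\cap E$, where $E$ is a linear subspace of dimension $k+1$. The form $\ip\cdot\cdot$ is non-degenerate on $E$ and positive definite on $E^\perp$, and $L\subset E$ is a standard copy of $\MM^k_\kappa$. Let $\pi\colon\RR^{d+1}\to E$ be the projection along $E^\perp$. The set $\pi X$ generates cells $C(y,\pi X)\subset L$ and a diagram $\LL^k(\pi X)$. Since $\ip xu=\ip{\pi x}u$ for $u\in L$,
\begin{equation}\label{eq:trace}
C(x,X)\cap L=C(\pi x,\pi X)\qquad\text{for every }x\in X.
\end{equation}

\begin{proposition}\label{prop:section}
If $X$ satisfies \textup{(LF)}, then $\LL^d(X)\cap L=\LL^k(\pi X)$.
\end{proposition}

\begin{proof}
The inclusion $\subset$ follows from \eqref{eq:trace}. Conversely, let $w$ be an interior point of $C(y,\pi X)$ in $L$. By (LF), the finitely many cells of $X$ containing $w$ cover a neighbourhood of $w$ in $\MM$. They are closed, so one of them, $C(x,X)$, has non-empty interior. The linear form $\ip{y-\pi x}\cdot$ on $E$ is non-negative near $w$, and it vanishes at $w$ by \eqref{eq:trace}. It is therefore zero. Hence $y=\pi x$ and $C(y,\pi X)=C(x,X)\cap L$.
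\end{proof}

\section{Poisson--Laguerre tessellations}

Let $X=\eta_\mu$, regarded as a Poisson process on $\Omega$ with intensity measure $\Lambda$. Fix $o\in\MM$. For $a>0$, the expected number of generators whose power at $o$ is better than $a$ is
\begin{equation}\label{eq:N}
N^d_\mu(a)=\Lambda\{x:\ip xo>\kappa a\}=\int V(a/t)\,\mu(\dd t),
\end{equation}
where $V(q)=\Vol\{v\in\MM:\ip vo>\kappa q\}$. It does not depend on $o$. For $\kappa=1$, the function $V$ is bounded and non-increasing, positive on $(0,1)$ and zero on $[1,\infty)$. For $\kappa=-1$, it vanishes on $(0,1]$, and polar coordinates give
\[
V(q)=\omega_d\int_1^q(p^2-1)^{d/2-1}\,\dd p,\qquad q>1.
\]
On $[2,\infty)$ this lies between two positive multiples of $q^{d-1}$ if $d\geq2$, and of $\log q$ if $d=1$.

\begin{lemma}\label{lem:N}
For a Borel measure $\mu$ on $(0,\infty)$, the integral $N^d_\mu(a)$ is finite for all $a>0$ if and only if $\mu$ is locally finite and satisfies \eqref{IC}. If $\mu$ is locally finite and \eqref{IC} fails, then $N^d_\mu\equiv\infty$.
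\end{lemma}

\begin{proof}
On any compact set of weights $t$, the function $V(a/t)$ is bounded away from zero for a suitable $a$. So finiteness of $N^d_\mu$ forces local finiteness of $\mu$. Now let $\mu$ be locally finite and fix $a$. Convergence in \eqref{eq:N} is decided as $t\to\infty$ if $\kappa=1$, and as $t\to0$ if $\kappa=-1$. There $V(a/t)$ is comparable to $1$, $t^{1-d}$ or $\log(1/t)$, according to the three cases of \eqref{IC}.
\end{proof}

For the rest of the section $\mu$ is non-zero and locally finite. When $\kappa=-1$ we use the triangle inequality in the form
\begin{equation}\label{eq:triangle}
\pow(x,u)\leq e^{\dk(u,w)}\pow(x,w),\qquad u,w\in\MM,
\end{equation}
which follows from $\cosh(r+r')\leq e^{r'}\cosh r$ for $r,r'\geq0$.

\begin{lemma}\label{lem:LF}
Under \eqref{IC}, almost surely $X$ is empty or satisfies \textup{(LF)}.
\end{lemma}

\begin{proof}
Let $\kappa=-1$ and pick $x_0\in X$. Suppose that $x$ is at least as good as $x_0$ at some point within distance $R$ of $o$. Then \eqref{eq:triangle} gives $\pow(x,o)\leq e^{2R}\pow(x_0,o)$. By Lemma~\ref{lem:N}, almost surely every such bound is met by only finitely many generators.

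Let $\kappa=1$. If $\mu$ is finite, so is $X$. Otherwise every open orthant of $\RR^{d+1}$ has infinite intensity and almost surely contains a generator. Pick one from each orthant. The maximum of their powers is continuous and positive on the sphere, hence at least some $\varepsilon>0$. So a generator of weight less than $\varepsilon$ is beaten everywhere by one of them. Almost surely, for every $\varepsilon>0$, only finitely many weights are at least $\varepsilon$, because $\mu([\varepsilon,\infty))<\infty$.
\end{proof}

\begin{lemma}\label{lem:GP}
Almost surely $X$ satisfies \textup{(GP)}.
\end{lemma}

\begin{proof}
A non-zero affine function restricts to a non-zero analytic function on each connected hypersurface $t\MM$, so its zeros there have volume zero. Hence $\Lambda$ vanishes on proper affine subspaces. For $2\leq m\leq d+2$, the affine hull of $m-1$ points is such a subspace. By the Mecke formula and Fubini's theorem, almost surely no generator lies in the affine hull of $m-1$ others.
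\end{proof}

\begin{lemma}\label{lem:bounded}
If $\kappa=-1$ and \eqref{IC} holds, then almost surely all cells are bounded.
\end{lemma}

\begin{proof}
Put $f(w)=\min_{x\in X}\pow(x,w)$, so that $\mathbb P(f(w)\geq a)=e^{-N^d_\mu(a)}$. For $n\geq1$ the set $W_n=\{w\in\MM: f(w)\geq n^{-1}\cosh\dk(o,w)\}$ satisfies
\[
\mathbb E\Vol(W_n)=\int_1^\infty e^{-N^d_\mu(q/n)}\,V'(q)\,\dd q.
\]
Choose $b$ with $\mu((0,b])>0$. By the growth of $V$, there is $c>0$ such that
$N^d_\mu(q/n)\geq\mu((0,b])\,V(q/(nb))\geq cV(q)$ for all large $q$. Since $\int_1^\infty e^{-cV}V'\,\dd q=1/c$, almost surely every $W_n$ has finite volume.

Let $x=hv\in X$, $u\in C(x,X)$ and $\dk(u,w)\leq1$. By \eqref{eq:triangle} and the triangle inequality,
\[
f(w)\geq e^{-1}f(u)=e^{-1}\pow(x,u)\geq h\,e^{-2-\dk(o,v)}\cosh\dk(o,w).
\]
So the $1$-neighbourhood of $C(x,X)$ lies in some $W_n$ and has finite volume. If the cell were unbounded, this neighbourhood would contain infinitely many disjoint unit balls.
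\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Under \eqref{IC}, apply Proposition~\ref{prop:normal} with Lemmas~\ref{lem:LF} and~\ref{lem:GP}. The cells are bounded by Lemma~\ref{lem:bounded} if $\kappa=-1$, and trivially if $\kappa=1$.

If \eqref{IC} fails, then $N^d_\mu\equiv\infty$ by Lemma~\ref{lem:N}. Almost surely, the powers at $o$ then have supremum $\infty$ if $\kappa=1$, and infimum $0$ if $\kappa=-1$. Neither value is attained, so no cell contains $o$.
\end{proof}

\section{Proof of Theorem~\ref{thm:section}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
By Lemma~\ref{lem:LF} and Proposition~\ref{prop:section},
\[
\LL^d(X)\cap L=\LL^k(\pi X)\qquad\text{almost surely},
\]
both sides being empty when $X$ is. By the mapping theorem $\pi X$ is a Poisson process, and it remains to compute its intensity.

Write $\sin_\kappa=\sin$ for $\kappa=1$ and $\sin_\kappa=\sinh$ for $\kappa=-1$. Outside a null set, each $v\in\MM$ is uniquely of the form
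\[
v=(\cos_\kappa r)\,w+(\sin_\kappa r)\,\theta,
\]
where $w\in L$, $\theta$ is a unit vector of $E^\perp$, and $r\in(0,\pi/2)$ or $r\in(0,\infty)$, respectively. The $w$-, $r$- and $\theta$-directions are mutually orthogonal and are stretched by $\cos_\kappa r$, $1$ and $\sin_\kappa r$. After integrating out $\theta$, the volume element is therefore
\[
\omega_{d-k}(\cos_\kappa r)^k(\sin_\kappa r)^{d-k-1}\,\dd r\,\Vol_L(\dd w).
\]
The generator $tv$ projects to $sw$, where $s=t\cos_\kappa r$. For fixed $t$ we have $t\sin_\kappa r=|t^2-s^2|^{1/2}$ and $|\dd s|=t\sin_\kappa r\,\dd r$, so the volume element becomes
\[
\omega_{d-k}\,s^k\,|t^2-s^2|^{\frac{d-k}2-1}\,t^{1-d}\,\dd s\,\Vol_L(\dd w),
\]
on the range of $s>0$ with $t\in J_\kappa(s)$. Integrating against $\mu(\dd t)$ shows that $\pi X$ has intensity $\Vol_L\otimes\tilde\mu$, with $\tilde\mu$ as in \eqref{eq:mutilde}. In particular, $\tilde\mu\neq0$.

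Finally, take $o\in L$. Then $\ip{\pi x}o=\ip xo$, so $N^k_{\tilde\mu}=N^d_\mu$. By Lemma~\ref{lem:N}, the measure $\tilde\mu$ is locally finite and satisfies $(\mathrm{IC}^k_\kappa)$.
\end{proof}

\begin{remark}\label{rem:traces}
Lemmas~\ref{lem:LF} and~\ref{lem:GP} now apply to $\pi X$ in dimension $k$. By \eqref{eq:trace} and Proposition~\ref{prop:normal}, almost surely every non-empty trace $C(x,X)\cap L$ has non-empty interior in $L$. Hence Theorem~\ref{thm:section} also holds if the section is defined as the family of all non-empty traces of cells.
\end{remark}

\end{document}
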